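\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Manipulation of social choice correspondences \\ under winner information: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of two theorems of Berzi, Bubboloni and Gori on social choice correspondences whose voters compare sets by the Kelly extension rule and know only the set of winners. The first says that weak set-monotonicity and upward sensitivity together imply manipulability. The second says that every unanimous positional correspondence is manipulable when there are at least three alternatives and four individuals. We derive both from one elementary criterion. For the second, a single list of preferences and a single misreport serve for all scoring vectors and all numbers of individuals. The criterion also shows that, if the individuals are at least four and at least as many as the alternatives, negative plurality is the only positional correspondence that can escape manipulation.
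\end{abstract}

\section{Introduction}

Suppose that the members of a committee each submit a ranking of some alternatives, and that a fixed procedure turns these rankings into a nonempty set of winners. Such a procedure is a social choice correspondence ({\sc scc}). It is manipulable when some member can gain by submitting a ranking other than her true one. For procedures that always return one winner, Gibbard (1973) and Satterthwaite (1975) showed that only dictatorships avoid this, once three or more alternatives can win.

Two modelling choices make manipulation harder. The first concerns ties. Following Kelly (1977), one may count a change of outcome as a gain only if no new winner is worse than any old winner. The second concerns information. In the work of Conitzer et al.\ (2011), Reijngoud and Endriss (2012), Endriss et al.\ (2016) and Gori (2021), an individual has only partial knowledge of the other rankings. She misreports only if doing so is harmless in every situation she considers possible and useful in at least one. A natural case is that of winner information, where all she knows is the outcome that her sincere report would produce.

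Berzi et al.\ (2025) combine the two choices and show that manipulation persists. Their main result is that a {\sc scc} satisfying two properties, weak set-monotonicity and upward sensitivity, is manipulable. They go on to prove that every unanimous positional {\sc scc} is manipulable, provided there are at least three alternatives and four individuals. The closest earlier result is Theorem 3 of Reijngoud and Endriss (2012), the counterpart of the latter statement for positional rules with tie-breaking.

Upward sensitivity refers only to profiles with a unique winner, and this makes the positional theorem laborious. Berzi et al.\ first verify weak set-monotonicity. They then establish upward sensitivity with one profile for an even number of individuals and another for an odd number. The second profile fails when there are five individuals and the second and third scores coincide, so that case requires a third profile and a separate argument.

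In this paper we prove both theorems, at full strength, from a criterion that treats tied and untied outcomes alike (Lemma \ref{criterion}). The general theorem follows in two sentences (Theorem \ref{general}). Its original proof is already brief, and ours is that argument pared down. The substantial saving is in the positional theorem (Theorem \ref{positional}). Once ties are allowed, we can take the first $|I|$ terms of one fixed sequence of rankings, where $|I|$ is the number of individuals. Neither of the two properties has to be verified, and no exceptional case remains.

Several ingredients come from earlier work. The misreport, an exchange of the two best alternatives, is that of Berzi et al.\ (2025), and to our knowledge goes back to Reijngoud and Endriss (2012). For even $|I|$, our profile is the one in Proposition 24 of Berzi et al., up to names.\footnote{Numbers refer to the arXiv version of that paper which includes the Copeland {\sc scc}.} They also exploit a tie, in the exceptional case treated in their Proposition 26. What we add is the observation that their even profile can be cut off at any length from four on, together with a criterion that covers all the resulting profiles at once.

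Finally, we apply the criterion to positional {\sc scc}s that are not unanimous (Proposition \ref{nonunanimous} and Corollary \ref{allbutNP}). This part is not needed for the two theorems.

\section{Preliminaries}

Let $A$ be a finite set of alternatives and $I=\{1,\dots,|I|\}$ a set of individuals, with $|A|\ge2$ and $|I|\ge2$. We write $P_0(A)$ for the family of nonempty subsets of $A$, and $\mathcal{L}(A)$ for the set of linear orders on $A$. An order $q\in\mathcal{L}(A)$ is displayed as a list $[x_1,\dots,x_{|A|}]$ running from best to worst, and we put $\mathrm{rank}_q(x_j)=j$. The notation $x\succeq_q y$ means $\mathrm{rank}_q(x)\le\mathrm{rank}_q(y)$. The order obtained from $q$ by exchanging $x$ and $y$ is denoted by $q^{xy}$.

A preference profile is an element $p$ of $\mathcal{L}(A)^I$. For $i\in I$, $\overline{p}\in\mathcal{L}(A)^{I\setminus\{i\}}$ and $q\in\mathcal{L}(A)$, we write $(\overline{p},q[i])$ for the profile in which $i$ reports $q$ and the others report according to $\overline{p}$.

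\section{Social choice correspondences}

A {\sc scc} is a map $F:\mathcal{L}(A)^I\to P_0(A)$. It is unanimous if it selects $\{x\}$ whenever everyone ranks $x$ first.

Let $w\in\mathbb{R}^{|A|}$ satisfy $w_1\ge\dots\ge w_{|A|}$ and $w_1>w_{|A|}$. The positional {\sc scc} with scoring vector $w$ selects at $p$ the alternatives that maximize the score
\[
\mathrm{sc}_w(x,p):=\sum_{i\in I}w_{\mathrm{rank}_{p(i)}(x)}.
\]
It is unanimous exactly when $w_1>w_2$. Sufficiency is clear, and necessity is seen at a profile where everyone reports the same order. The vectors $(1,0,\dots,0)$ and $(1,\dots,1,0)$ give the plurality {\sc scc} $PL$ and the negative plurality {\sc scc} $NP$.

\section{The Kelly extension rule and manipulation}

For $q\in\mathcal{L}(A)$ and $B,C\in P_0(A)$, write $B\succeq_{\mathbf{K}(q)}C$ if $B=C$ or if $u\succeq_q v$ for all $u\in B$ and $v\in C$. This is the extension rule of Kelly (1977), and $\succ_{\mathbf{K}(q)}$ denotes its strict part. Two distinct sets cannot be related in both directions, since every element of one would then equal every element of the other. Hence
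\begin{equation}\label{strict}
B\succ_{\mathbf{K}(q)}C\quad\text{if and only if}\quad B\succeq_{\mathbf{K}(q)}C\ \text{ and }\ B\ne C.
\end{equation}

Let $F$ be a {\sc scc}. If individual $i$ has preferences $q$ and learns that the set of winners is $W$, then the reports of the others that she considers possible form the set
\[
\omega_i(q,W):=\big\{\overline{p}\in\mathcal{L}(A)^{I\setminus\{i\}}:F(\overline{p},q[i])=W\big\}.
\]
Let $\Omega^F_i(q)$ be the family of the nonempty sets of this form. The next definition is Definition 4 of Berzi et al.\ (2025), specialized to the Kelly extension rule and winner information.

\begin{definition}
$F$ is $\Omega^F$-$\mathbf{K}$-manipulable if, for some $i\in I$, $q,q'\in\mathcal{L}(A)$ and $\omega\in\Omega^F_i(q)$, the relation
\[
F(\overline{p},q'[i])\succeq_{\mathbf{K}(q)}F(\overline{p},q[i])
\]
holds for all $\overline{p}\in\omega$ and is strict for at least one of them. Otherwise $F$ is $\Omega^F$-$\mathbf{K}$-strategy-proof.
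\end{definition}

\section{Main results}

\subsection{Sufficient conditions for $\Omega^F$-$\mathbf{K}$-manipulability}

We begin with the criterion on which both theorems rest.

\begin{lemma}\label{criterion}
Let $F$ be a {\sc scc}, $i\in I$, $q,q'\in\mathcal{L}(A)$ and $W\in P_0(A)$, and let $t$ be the best element of $W$ according to $q$. Assume that
\begin{itemize}
\item[$(a)$] for every $\overline{p}\in\omega_i(q,W)$, the set $F(\overline{p},q'[i])$ contains no alternative that $q$ ranks below $t$;
\item[$(b)$] for some $\overline{p}\in\omega_i(q,W)$, we have $F(\overline{p},q'[i])\ne W$.
\end{itemize}
Then $F$ is $\Omega^F$-$\mathbf{K}$-manipulable.
\end{lemma}

\begin{proof}
By $(b)$, the set $\omega_i(q,W)$ is nonempty. If $\overline{p}$ belongs to it, then $(a)$ gives $u\succeq_q t\succeq_q v$ for all $u\in F(\overline{p},q'[i])$ and $v\in W$, so that $F(\overline{p},q'[i])\succeq_{\mathbf{K}(q)}W$. By \eqref{strict}, this is strict for the $\overline{p}$ in $(b)$.
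\end{proof}

Thus, one never has to compute the outcome of a misreport. It is enough to know that the outcome can change and that nothing below the best sincere winner can be selected.

The two properties below are Definitions 9 and 12 of Berzi et al.\ (2025). The first weakens the set-monotonicity of Brandt (2015).

\begin{definition}
Let $F$ be a {\sc scc}, and consider the choices of $i\in I$, $\overline{p}\in\mathcal{L}(A)^{I\setminus\{i\}}$, $q\in\mathcal{L}(A)$ and $x,y,z\in A$ for which
\[
F(\overline{p},q[i])=\{z\}\quad\text{and}\quad\mathrm{rank}_q(x)+1=\mathrm{rank}_q(y)<\mathrm{rank}_q(z).
\]
We say that $F$ satisfies
\begin{itemize}
\item weak set-monotonicity ({\sc wsm}) if $F(\overline{p},q^{xy}[i])\subseteq\{y,z\}$ for every such choice;
\item upward sensitivity ({\sc us}) if $y\in F(\overline{p},q^{xy}[i])$ for at least one such choice.
\end{itemize}
\end{definition}

\begin{theorem}[Berzi et al.\ 2025, Theorem 14]\label{general}
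Every {\sc scc} $F$ that satisfies {\sc wsm} and {\sc us} is $\Omega^F$-$\mathbf{K}$-manipulable.
\end{theorem}

\begin{proof}
Take a choice witnessing {\sc us}, and apply Lemma \ref{criterion} with $q'=q^{xy}$ and $W=\{z\}$. Since $q$ ranks $y$ above $z$, {\sc wsm} gives $(a)$ and {\sc us} gives $(b)$.
\end{proof}

\subsection{Positional social choice correspondences}

We prove the positional theorem directly from Lemma \ref{criterion}.

\begin{theorem}[Berzi et al.\ 2025, Theorem 15]\label{positional}
Let $|A|\ge3$ and $|I|\ge4$. Then every unanimous positional {\sc scc} $F$ is $\Omega^F$-$\mathbf{K}$-manipulable.
\end{theorem}

\begin{proof}
Let $w$ be the scoring vector and put $\delta:=w_1-w_2>0$. Fix distinct $a,b,c\in A$ and let $p$ be the following profile, where the dots in each order list the remaining alternatives.
\[
\begin{array}{l|cccc}
\text{individual}&1&2&3,5,7,\dots&4,6,8,\dots\\
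\text{order}&[a,b,c,\dots]&[c,a,b,\dots]&[b,c,a,\dots]&[c,b,a,\dots]\\ \hline
\text{points to }a&w_1&w_2&w_3&w_3\\
\text{points to }b&w_2&w_3&w_1&w_2\\
\text{points to }c&w_3&w_1&w_2&w_1
\end{array}
\]
Write $S(x):=\mathrm{sc}_w(x,p)$ and $W:=F(p)$. The first four individuals contribute $w_1-w_3>0$ to $S(c)-S(a)$, and all later ones rank $c$ above $a$. So $S(c)>S(a)\ge S(u)$ for every $u\notin\{a,b,c\}$. The first two individuals together contribute $\delta$ to $S(c)-S(b)$, and the later ones contribute $-\delta,\delta,-\delta,\dots$ in turn. Hence either $S(c)-S(b)=\delta$ and $W=\{c\}$, or $S(c)-S(b)=0$ and $W=\{b,c\}$.

Let individual $1$ report $q':=q^{ab}$ instead of $q:=p(1)$. Whatever the others report, this moves $\delta$ points from $a$ to $b$ and changes no other score. So, whenever $\{c\}$ is the sincere outcome, $c$ stays strictly ahead of everything that $q$ ranks below $c$. Whenever $\{b,c\}$ is the sincere outcome, $b$ ends strictly ahead of everything that $q$ ranks below $b$. This is condition $(a)$ of Lemma \ref{criterion}. At $p$, the misreport makes $b$ tie with $c$ if $W=\{c\}$, and overtake $c$ if $W=\{b,c\}$. The outcome is then no longer $W$, which is condition $(b)$.
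\end{proof}

Theorem \ref{positional} cannot be obtained from Theorem \ref{general} alone, because $PL$ fails {\sc us} when $|A|=3$ and $|I|=5$. Indeed, a witness would have $q=[x,y,z]$, and the sincere plurality scores of $x,y,z$ would be $r,s-1,s$ with $1\le r<s$. Then $r+2s=6$, so $r$ is even, whence $r\ge2$ and $s\ge3$, which is impossible. This is why Lemma \ref{criterion} is stated for an arbitrary set $W$.

\subsection{Positional correspondences without unanimity}

The same criterion applies when the scoring vector begins with several equal entries. For a scoring vector $w$, let $k(w)$ be the number of indices $j$ with $w_j=w_1$. The two propositions of this section are proved in the Appendix. For rules with tie-breaking, Endriss et al.\ (2016) study the related case of $k$-approval.

\begin{proposition}\label{nonunanimous}
Let $F$ be the positional {\sc scc} with scoring vector $w$. If $2\le k(w)\le|A|-2$ and $|I|\ge k(w)+2$, then $F$ is $\Omega^F$-$\mathbf{K}$-manipulable.
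\end{proposition}

\begin{corollary}\label{allbutNP}
Let $|A|\ge3$ and $|I|\ge\max\{4,|A|\}$. Then every positional {\sc scc} $F\ne NP$ is $\Omega^F$-$\mathbf{K}$-manipulable.
\end{corollary}

\begin{proof}
If $k(w)=|A|-1$, then $F=NP$. Otherwise Theorem \ref{positional} or Proposition \ref{nonunanimous} applies.
\end{proof}

The remaining {\sc scc} is settled by Berzi et al.\ (2025, Theorem 18): for $|A|\ge3$, $NP$ is $\Omega^{NP}$-$\mathbf{K}$-manipulable exactly when $|A|=3$ and $3$ does not divide $|I|-1$. The next result extends their Proposition 29 from $NP$ to arbitrary scoring vectors.

\begin{proposition}\label{few}
Let $F$ be the positional {\sc scc} with scoring vector $w$. If $|I|\,(|A|-k(w))\le|A|-2$, then $F$ is $\Omega^F$-$\mathbf{K}$-strategy-proof.
\end{proposition}

Taking $k(w)=|A|-2$, we see that the conclusion of Corollary \ref{allbutNP} fails when $2|I|\le|A|-2$. So a lower bound on $|I|$ that is linear in $|A|$ cannot be avoided there.

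\section{Conclusion}

We have derived the general manipulability theorem of Berzi et al.\ (2025) and their theorem on unanimous positional {\sc scc}s from one criterion (Lemma \ref{criterion}). Admitting a tie in the sincere outcome is what lets a single construction handle every scoring vector with $w_1>w_2$ and every $|I|\ge4$. We have not revisited their other results on particular {\sc scc}s, such as Copeland. We also leave open the classification of the manipulable positional {\sc scc}s when $|I|<\max\{4,|A|\}$.

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

Throughout the Appendix, $n:=|A|$, $m:=|I|$ and $k:=k(w)$.

\subsection{Proof of Proposition \ref{nonunanimous}}

\begin{proof}
Put $\alpha:=w_1-w_{k+1}$ and $\beta:=w_1-w_{k+2}$, so that $0<\alpha\le\beta$. Fix distinct alternatives $a_1,\dots,a_k,b,c$. We build a profile $p$ in which everyone ranks these alternatives in the first $k+2$ positions. Individual $1$ reports $q:=[a_1,\dots,a_k,b,c,\dots]$. Since $w_1=\dots=w_k$, for the others it suffices to specify the ordered pair in positions $k+1$ and $k+2$:
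\begin{itemize}
\item individual $2$ has $(a_1,b)$;
\item individuals $3,\dots,k+2$ have $(a_1,a_2),\dots,(a_{k-1},a_k),(a_k,a_1)$, respectively;
\item any further individual has $(a_1,a_2)$.
\end{itemize}
The score of $c$ falls short of $mw_1$ by $\beta$, and that of $b$ by $\alpha+\beta$. The shortfall is at least $\alpha+\beta$ for each $a_j$, and at least $m\beta$ for every other alternative. Hence $F(p)=\{c\}$.

Let individual $1$ exchange $a_k$ and $b$. Whatever the others report, this moves $\alpha$ points from $a_k$ to $b$ and changes no other score. So, whenever $\{c\}$ is the sincere outcome, $c$ stays strictly ahead of everything that $q$ ranks below $c$. At $p$, the exchange makes $b$ tie with $c$, so the outcome is no longer $\{c\}$. Lemma \ref{criterion} applies with $W=\{c\}$.
\end{proof}

\subsection{Proof of Proposition \ref{few}}

\begin{proof}
At any profile, at most $m(n-k)\le n-2$ alternatives lie outside the first $k$ positions of some individual. So at least two alternatives lie in the first $k$ positions of everyone. These are precisely the alternatives with the largest possible score $mw_1$, and hence they are the winners.

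Suppose that $W':=F(\overline{p},q'[i])\succ_{\mathbf{K}(q)}F(\overline{p},q[i])=:W$, and let $t$ be the best element of $W$ according to $q$. Every $u\in W'$ satisfies $u\succeq_q t$, and so lies in the first $k$ positions of $q$. It also lies in the first $k$ positions of every individual other than $i$. Thus $u\in W$, which forces $u=t$. Hence $|W'|=1$, a contradiction.
\end{proof}

\section*{References}

\noindent Berzi, R., Bubboloni, D., Gori, M., 2025. Manipulation of social choice correspondences under incomplete information. arXiv:2503.23141.
\vspace{2mm}

\noindent Brandt, F., 2015. Set-monotonicity implies Kelly-strategyproofness. Social Choice and Welfare 45, 793--804.
\vspace{2mm}

\noindent Conitzer, V., Walsh, T., Xia, L., 2011. Dominating manipulations in voting with partial information. In: Proceedings of AAAI 2011, 638--643.
\vspace{2mm}

\noindent Endriss, U., Obraztsova, S., Polukarov, M., Rosenschein, J.S., 2016. Strategic voting with incomplete information. In: Proceedings of IJCAI 2016, 236--242.
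\vspace{2mm}

\noindent Gibbard, A., 1973. Manipulation of voting schemes: A general result. Econometrica 41, 587--601.
\vspace{2mm}

\noindent Gori, M., 2021. Manipulation of social choice functions under incomplete information. Games and Economic Behavior 129, 350--369.
\vspace{2mm}

\noindent Kelly, J.S., 1977. Strategy-proofness and social choice functions without singlevaluedness. Econometrica 45, 439--446.
\vspace{2mm}

\noindent Reijngoud, A., Endriss, U., 2012. Voter response to iterated poll information. In: Proceedings of AAMAS 2012, 635--644.
\vspace{2mm}

\noindent Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions. Journal of Economic Theory 10, 187--217.

\end{document}
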